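\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title[Hypercontractivity on quantum spheres]
{Hypercontractivity on quantum spheres: optimal times and sharp logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal hypercontractivity times of the heat and Poisson semigroups on the Connes--Landi spheres $S^n_\theta$. For all $n$ and $\theta$, the heat semigroup is a contraction from $L_p$ to $L_q$ exactly when $e^{-2nt}\leq\frac{p-1}{q-1}$, and the logarithmic Sobolev inequality holds with the classical constant $\frac2n$. These results follow from an extension of Beckner's inequality for the Poisson kernel to harmonic polynomials with coefficients in a noncommutative $L_q$-space. The argument covers every abelian cocycle deformation of a product of spheres. On quantum tori it also strengthens the recent sharp logarithmic Sobolev inequality of Yao \cite{Yao}: the word length can be replaced by a smaller weight of logarithmic growth, independent of $\theta$ and of the dimension.
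\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\theta$-deformed spheres are among the basic curved spaces of noncommutative geometry. They were studied as $C^*$-algebras by Matsumoto \cite{Matsumoto} and by Natsume and Olsen \cite{NatsumeOlsen}, and they are examples of Rieffel's deformation quantization \cite{Rieffel}. Connes and Landi \cite{ConnesLandi} equipped them with an isospectral Riemannian structure, which Connes and Dubois-Violette \cite{ConnesDV} developed further. Since the spectrum of the Laplacian does not depend on $\theta$, estimates between Hilbertian Sobolev spaces pass to the deformed spheres unchanged. The $L_p$-norms with $p\neq2$ do depend on $\theta$, and the sharp inequalities involving them need new proofs.

Let $\theta$ be a real skew-symmetric $d\times d$ matrix. The sphere $S_\theta^{2d-1}$ has normal coordinates $Z_1,\ldots,Z_d$ with
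\begin{equation*}
Z_jZ_k=e^{2\pi i\theta_{jk}}Z_kZ_j,\qquad \sum_{j=1}^dZ_j^*Z_j=\1.
\end{equation*}
For $S^{2d}_\theta$ one adds a central self-adjoint coordinate, whose square joins the last sum. Each $S^n_\theta$ has a canonical tracial state $\tau$. Every $x\in L_2(S^n_\theta)$ has an expansion $x=\sum_{k\geq0}x_k$ in spherical harmonics, and the Laplacian and the degree operator act by
\begin{equation*}
-\Delta x_k=k(k+n-1)x_k,\qquad \Lambda x_k=kx_k.
\end{equation*}
We call $e^{t\Delta}$ the heat semigroup and $P_t=e^{-t\Lambda}$ the Poisson semigroup.

This paper determines the times at which these semigroups become contractions from $L_p$ to $L_q$, where $1<p\leq q<\infty$. For $\theta=0$ the answer is classical. After the work of Bonami \cite{Bonami}, Nelson \cite{Nelson} and Gross \cite{Gross}, it was found by Weissler \cite{Weissler} on the circle, by Mueller and Weissler \cite{MuellerWeissler} for the heat semigroup on $S^n$, and by Beckner \cite{Beckner} for the Poisson semigroup on $S^n$. Beckner's proof rests on the sharp Hardy--Littlewood--Sobolev inequality.

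In the noncommutative setting, Carlen and Lieb \cite{CarlenLieb} obtained the optimal time for Clifford algebras from the uniform convexity inequality of Ball, Carlen and Lieb \cite{BCL}; see also \cite{RicardXu}. For the noncommutative two-torus, Khalkhali and Sadeghi \cite[Conjecture~3.1]{KhalkhaliSadeghi} conjectured the analogue of Weissler's logarithmic Sobolev inequality. Related inequalities on quantum tori appear in \cite{BGJ,JPPP,Lee}. The closest earlier result is due to Yao \cite[Corollary~B1]{Yao}. Viewing a quantum torus as an iterated crossed product by $\mathbb Z$, he proved the sharp logarithmic Sobolev inequality, and hence optimal hypercontractivity, on all quantum tori.

We treat the corresponding problem for spheres. We have not seen it recorded as a conjecture, and as far as we know it was unsolved for noncommutative $S^n_\theta$. It does not reduce to the torus case by handling the angular variables one at a time. Indeed, that procedure spends the entire factor $q-1$ available for $Z_1$ on its argument, and leaves nothing for its nonconstant modulus.

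Our main result, Theorem~\ref{thm:main} with Corollary~\ref{cor:heat}, states that for all $n\geq1$ and all $\theta$,
\begin{equation}\label{eq:intro-hyper}
\begin{split}
\|P_t\|_{L_p(S^n_\theta)\to L_q(S^n_\theta)}\leq1
&\quad\Longleftrightarrow\quad e^{-2t}\leq\frac{p-1}{q-1},\\
\|e^{t\Delta}\|_{L_p(S^n_\theta)\to L_q(S^n_\theta)}\leq1
&\quad\Longleftrightarrow\quad e^{-2nt}\leq\frac{p-1}{q-1}.
\end{split}
\end{equation}
The corresponding logarithmic Sobolev inequalities are
\begin{equation}\label{eq:intro-LSI}
\tau\Bigl(|x|^2\log\frac{|x|^2}{\|x\|_2^2}\Bigr)
\leq2\sum_{k\geq1}k\|x_k\|_2^2
\leq\frac2n\|(-\Delta)^{\frac12}x\|_2^2,
\end{equation}
and both constants are optimal. We prove the statements about $P_t$ for an arbitrary product of spheres, deformed by a $2$-cocycle along an orthogonal action of a compact abelian group. The theorem of Carlen and Lieb and Yao's theorem on quantum tori correspond to products of copies of $S^0$ and of $S^1$, respectively.

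The principal step is an inequality for operator-valued functions on the ordinary sphere. Let $F=\sum_\alpha F_\alpha w^\alpha$ be a harmonic polynomial on $\mathbb R^N$, written in any orthonormal system $w_1,\ldots,w_N$ of complex linear forms, with coefficients in a noncommutative $L_q$-space, $q\geq2$. Theorem~\ref{thm:operator} gives
\begin{equation}\label{eq:intro-operator}
\Bigl(\int_{S^{N-1}}\|F(\omega)\|_q^q\,d\omega\Bigr)^{\frac2q}
\leq\sum_\alpha\frac{(q-1)^{|\alpha|}\,\alpha!}{N(N+2)\cdots(N+2|\alpha|-2)}\|F_\alpha\|_q^2.
\end{equation}
For scalar coefficients this is Beckner's inequality, and for $N=1$ it is the Ball--Carlen--Lieb inequality. An element of $S^n_\theta$ can be viewed as an equivariant function on $S^n$ with values in a quantum torus \cite{ConnesDV}; compare the transference method of \cite{ChenXuYin}. If the forms $w_j$ diagonalize the torus action, then every coefficient $F_\alpha$ is a multiple of a unitary. Its $L_q$-norm and $L_2$-norm therefore agree, and \eqref{eq:intro-operator} becomes a hypercontractive estimate.

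We prove \eqref{eq:intro-operator} by induction on the degree. Green's formula, used as in the Hardy--Stein identity, bounds $F$ on the sphere in terms of $F(0)$ and the derivatives of $F$ inside the ball. These derivatives are harmonic polynomials of lower degree. Complex coordinates are admissible because the Hessian of $\|\cdot\|_q^q$ is dominated, with no loss in the constant, by a Hermitian form. The Hardy--Littlewood--Sobolev inequality is not used.

The same method goes beyond the known result on the quantum torus $\mathbb T^d_\theta$. Theorem~\ref{thm:torus} contains the inequality
\begin{equation}\label{eq:intro-torus}
\tau\Bigl(|x|^2\log\frac{|x|^2}{\|x\|_2^2}\Bigr)
\leq\sum_{n\in\mathbb Z^d}\bigl(\psi(n_1)+\cdots+\psi(n_d)\bigr)|\widehat x(n)|^2,
\end{equation}
where $\psi(0)=0$, $\psi(\pm1)=2$ and $\psi(k)=3+\log\bigl(|k|(|k|-1)\bigr)$ for $|k|\geq2$. The inequality conjectured in \cite{KhalkhaliSadeghi} and proved in \cite{Yao} has $2|k|$ in place of $\psi(k)$, and $\psi(k)<2|k|$ whenever $|k|\geq2$. Logarithmic growth is the slowest possible. We do not reach Beckner's exact conformally invariant weights; see Remark~\ref{rem:weights}.

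Section~\ref{sec:prelim} fixes notation and describes the deformed spaces. The Hessian bounds are proved in Section~\ref{sec:hessian}, and \eqref{eq:intro-operator} in Section~\ref{sec:harmonic}. Sections~\ref{sec:hyper} and~\ref{sec:tori} contain the applications to spheres and to tori. Appendix~\ref{app:gross} gives the form of Gross's integration argument that we need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative $L_p$-spaces and entropy}

Every von Neumann algebra $\M$ below carries a faithful normal tracial state $\tau$, and tensor products carry the product trace. We write $\|x\|_p=\tau(|x|^p)^{1/p}$ and $\langle x,y\rangle=\tau(x^*y)$. For H\"older's inequality and interpolation of the spaces $L_p(\M)$, see \cite{PisierXu}. Left and right multiplication by $a\in\M$ on $L_2(\M)$ are denoted by $L_a$ and $R_a$. For self-adjoint $a$ these are commuting self-adjoint operators, so $g(L_a,R_a)$ is defined for every continuous $g$ on $\mathbb R^2$.

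The entropy of $x\in L_2(\M)$ is
\begin{equation*}
\Ent(x)=\tau(|x|^2\log|x|^2)-\|x\|_2^2\log\|x\|_2^2\in[0,\infty].
\end{equation*}
By the Gibbs variational principle, $\Ent(x)$ is the supremum of $\tau(x^*xh)$ over all self-adjoint $h\in\M$ with $\tau(e^h)=1$. Hence $\Ent$ is lower semicontinuous on $L_2(\M)$. For bounded $x$,
\begin{equation}\label{eq:ent-derivative}
\frac{d}{dq}\|x\|_q^2\Big|_{q=2}=\frac12\Ent(x).
\end{equation}

\subsection{Harmonic polynomials and unitary coordinates}

Let $N\geq1$, and let $d\omega$ be the invariant probability measure on $S=S^{N-1}$. A system of \emph{unitary coordinates} on $\mathbb R^N$ consists of linear forms
\begin{equation*}
w_j(y)=\sum_{l=1}^Nv_{jl}y_l,\qquad 1\leq j\leq N,
\end{equation*}
where $(v_{jl})$ is a unitary matrix. Put $D_j=\sum_l\overline{v_{jl}}\,\partial_l$. Then
\begin{equation}\label{eq:D}
D_jw_i=\delta_{ij},\qquad \partial_l=\sum_{j=1}^Nv_{jl}D_j.
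\end{equation}
Every polynomial map $F:\mathbb R^N\to\M$ has a unique expansion $F=\sum_\alpha F_\alpha w^\alpha$ with $F_\alpha\in\M$. It is \emph{harmonic} if $\sum_l\partial_l^2F=0$, and in that case each $D_jF$ is harmonic. We set
\begin{equation*}
\|F\|_{q,S}=\Bigl(\int_S\|F(\omega)\|_q^q\,d\omega\Bigr)^{\frac1q},
\qquad
\nu_0=1,\qquad \nu_k=N(N+2)\cdots(N+2k-2).
\end{equation*}
On $\mathbb R^{2d}=\mathbb C^d$, the forms $z_j/\sqrt2$ and $\overline{z_j}/\sqrt2$ are unitary coordinates. The corresponding derivatives are $\sqrt2\,\partial_{z_j}$ and $\sqrt2\,\partial_{\overline{z_j}}$. We call $F$ \emph{one-sided} if it is a polynomial in the $z_j$ alone or in the $\overline{z_j}$ alone. Such a polynomial is harmonic, and we always expand it in these coordinates.

The restriction of a polynomial to $S$ agrees there with a unique harmonic polynomial. Homogeneous harmonic polynomials of different degrees are orthogonal on $S$. See \cite[Chapter~5]{ABR}; both facts are trivial for $N=1$.

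\subsection{Cocycle deformations of products of spheres}

Let $K$ be a compact metrizable abelian group, and let $\sigma$ be a normalized circle-valued $2$-cocycle on its dual $\widehat K$. The twisted group von Neumann algebra $\M_\sigma$ is generated by unitaries $u_\gamma$, $\gamma\in\widehat K$, with
\begin{equation*}
u_\gamma u_{\gamma'}=\sigma(\gamma,\gamma')u_{\gamma\gamma'},
\qquad \tau(u_\gamma)=0\quad(\gamma\neq1).
\end{equation*}
The group $K$ acts on it by $\rho_s(u_\gamma)=\gamma(s)u_\gamma$. The eigenspace of $\rho$ for the character $\gamma$ is $\mathbb Cu_\gamma$. Fix continuous orthogonal representations of $K$ on $\mathbb R^{N_1},\ldots,\mathbb R^{N_m}$, and put
\begin{equation*}
\Omega=S^{N_1-1}\times\cdots\times S^{N_m-1}.
\end{equation*}

\begin{definition}
The algebra $L_\infty(\Omega_\sigma)$ consists of those $x\in L_\infty(\Omega)\,\overline\otimes\,\M_\sigma$ for which $x(s\,\cdot)=\rho_s\circ x$ for all $s\in K$. It carries the restriction of the product trace. We write $\mathcal P$ for its $*$-subalgebra of restrictions of polynomial maps.
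\end{definition}

Averaging over $K$ is a normal conditional expectation onto $L_\infty(\Omega_\sigma)$. It maps $f\otimes u_\gamma$ into $\mathcal P$ whenever $f$ is a polynomial. Thus $\mathcal P$ is weak$^*$ dense in $L_\infty(\Omega_\sigma)$, and norm dense in $L_p(\Omega_\sigma)$ for $p<\infty$.

For $K=\mathbb T^d$ and the cocycle associated with $\theta$, the algebra $\M_\sigma$ is the quantum torus $L_\infty(\mathbb T^d_\theta)$, with generators $U_1,\ldots,U_d$. The unit spheres of $\mathbb C^d$ and $\mathbb C^d\oplus\mathbb R$ give $S_\theta^{2d-1}$ and $S_\theta^{2d}$, with $Z_j=z_j\otimes U_j$; see \cite{ConnesDV}. The choice $\Omega=(S^1)^d$ gives $\mathbb T^d_\theta$ itself, through the trace-preserving isomorphism $U^n\mapsto z^n\otimes U^n$. For $K=\{\pm1\}^N$ with the Clifford cocycle, $\Omega=(S^0)^N$ gives the Clifford algebra, and $\Omega=S^{N-1}$ gives the sphere with anticommuting coordinates of \cite{Banica}.

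Since $K$ is compact and abelian, each $\mathbb R^{N_i}$ has unitary coordinates which are eigenfunctions of $K$. We fix such coordinates. Every monomial $w^\alpha$ on $\mathbb R^{N_1}\times\cdots\times\mathbb R^{N_m}$ then satisfies $w^\alpha(sy)=\gamma_\alpha(s)w^\alpha(y)$ for some $\gamma_\alpha\in\widehat K$. A polynomial on this product is \emph{separately harmonic} if it is harmonic in each of its $m$ vector variables.

\begin{lem}\label{lem:coefficients}
Every $x\in\mathcal P$ is the restriction of a unique separately harmonic polynomial $F$, and
\begin{equation*}
F=\sum_\alpha c_\alpha u_{\gamma_\alpha}w^\alpha,\qquad c_\alpha\in\mathbb C.
\end{equation*}
\end{lem}

\begin{proof}
Existence and uniqueness follow from the case of one sphere, applied to each factor. The polynomials $F(s\,\cdot)$ and $\rho_s\circ F$ are separately harmonic and agree on $\Omega$, so they are equal. Comparing coefficients gives $\rho_s(F_\alpha)=\gamma_\alpha(s)F_\alpha$. Hence $F_\alpha\in\mathbb Cu_{\gamma_\alpha}$.
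\end{proof}

Let $H_k$ be the space of those $x\in\mathcal P$ for which $F$ is homogeneous of total degree $k$. The spaces $H_k$ are finite-dimensional, self-adjoint and mutually orthogonal, and they span $\mathcal P$. We write $x_k$ for the component of $x$ in $H_k$, and define the self-adjoint operator $\Lambda$ by $\Lambda x_k=kx_k$.

The semigroup $P_t=e^{-t\Lambda}$ is obtained by integrating against the Poisson kernel of radius $e^{-t}$ on every factor. It therefore consists of normal, unital, trace-preserving, completely positive maps. If $\Omega=S^n$ with $n\geq1$, the same is true of the heat semigroup $e^{t\Delta}$, which acts on $H_k$ by $e^{-tk(k+n-1)}$.

\section{Second derivatives of trace norms}\label{sec:hessian}

\subsection{The Hessian and means of multiplication operators}

We begin with the standard formula for the Hessian of a trace function.

\begin{lem}\label{lem:hessian}
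Let $f\in C^2(\mathbb R)$ be real-valued, and put
\begin{equation*}
g_f(\lambda,\mu)=\int_0^1f''\bigl(t\lambda+(1-t)\mu\bigr)\,dt.
\end{equation*}
The function $a\mapsto\tau(f(a))$ is of class $C^2$ on every finite-dimensional real space of self-adjoint elements of $\M$, and
\begin{equation}\label{eq:hessian}
\frac{d^2}{ds^2}\tau\bigl(f(a+sb)\bigr)\Big|_{s=0}=\langle b,g_f(L_a,R_a)b\rangle.
\end{equation}
\end{lem}

\begin{proof}
For a polynomial $f$, the first derivative is $\tau(f'(a)b)$. For $f(\lambda)=\lambda^k$, both sides of \eqref{eq:hessian} equal $k\sum_{i+j=k-2}\tau(a^iba^jb)$, so the formula holds for polynomials. The two derivatives are bounded by $\sup|f'|\,\|b\|_1$ and $\sup|f''|\,\|b\|_2^2$, with suprema over $[-\|a\|_\infty,\|a\|_\infty]$. Now approximate $f$ by polynomials in the $C^2$-norm of a large interval. The trace functions converge together with their first two derivatives, uniformly on a given bounded set.
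\end{proof}

The next proof uses convexity and pinching in the manner of \cite{BCL,RicardXu}.

\begin{lem}\label{lem:mean}
Let $q>2$, $\ell\in\{1,2\}$ and $0\leq t\leq1$. For self-adjoint $a,b\in\M$,
\begin{equation}\label{eq:mean}
\Bigl\langle b,\bigl(tL_{|a|^\ell}+(1-t)R_{|a|^\ell}\bigr)^{\frac{q-2}{\ell}}b\Bigr\rangle
\leq\|a\|_q^{q-2}\|b\|_q^2.
\end{equation}
\end{lem}

\begin{proof}
Put $\beta=(q-2)/\ell$. For positive $c\in\M$, set
\begin{equation*}
h(c)=\bigl\langle b,(tL_c+(1-t)R_c)^\beta b\bigr\rangle.
\end{equation*}
We must show that $h(c)\leq\|c\|_{q/\ell}^\beta\|b\|_q^2$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\tau(c^\beta b^2)\leq\|c\|_{q/\ell}^\beta\|b\|_q^2.
\end{equation}
If $\beta\geq1$, then convexity of $\lambda\mapsto\lambda^\beta$ and the joint functional calculus give $h(c)\leq\tau(c^\beta b^2)$, and the claim follows.

Suppose that $\beta<1$. By norm approximation we may assume that $b$ has finite spectrum, with spectral projections $e_i$. Since $\lambda\mapsto\lambda^\beta$ is operator concave, $h$ is concave. If a unitary $v$ commutes with $b$, then $L_vR_{v^*}$ fixes $b$, whence $h(vcv^*)=h(c)$. The element $\overline c=\sum_ie_ice_i$ is the average of $vcv^*$ over the unitaries $v=\sum_i\pm e_i$. Therefore
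\begin{equation*}
h(c)\leq h(\overline c),\qquad \|\overline c\|_{q/\ell}\leq\|c\|_{q/\ell},
\end{equation*}
where the second inequality uses $q/\ell\geq1$. As $\overline c$ commutes with $b$, we have $h(\overline c)=\tau(\overline c^{\,\beta}b^2)$. Apply \eqref{eq:holder} to $\overline c$.
\end{proof}

\subsection{Domination by a Hermitian form}

For $q>2$ and $A,B\in\M$, write
\begin{equation*}
Q_A(B)=\frac{d^2}{ds^2}\|A+sB\|_q^q\Big|_{s=0}.
\end{equation*}
This form is quadratic over the reals only.

\begin{proposition}\label{prop:domination}
Let $q>2$. The function $A\mapsto\|A\|_q^q$ is of class $C^2$ on every finite-dimensional subspace of $\M$, and $Q_A\geq0$. For each $A\in\M$ there is a positive complex-linear operator $W_A$ on $L_2(\M)$ such that, for all $B\in\M$,
\begin{equation}\label{eq:domination}
Q_A(B)\leq q(q-1)\langle B,W_AB\rangle\leq q(q-1)\|A\|_q^{q-2}\|B\|_q^2.
\end{equation}
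Moreover,
\begin{equation}\label{eq:complex}
Q_A(B)+Q_A(iB)\leq q^2\|A\|_q^{q-2}\|B\|_q^2.
\end{equation}
\end{proposition}

\begin{proof}
In $M_2(\M)$, with its normalized trace, consider
\begin{equation*}
a=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
b=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}\1&0\\0&-\1\end{pmatrix}.
\end{equation*}
Then $\|a+sb\|_q=\|A+sB\|_q$ for real $s$, and $\|b\|_q=\|B\|_q$. Lemma~\ref{lem:hessian}, with $f(\lambda)=|\lambda|^q$, gives the regularity and the formula
\begin{equation*}
Q_A(B)=\langle b,g(L_a,R_a)b\rangle,\qquad
g(\lambda,\mu)=q(q-1)\int_0^1|t\lambda+(1-t)\mu|^{q-2}\,dt.
\end{equation*}
Since $0\leq g(\lambda,\mu)\leq g(|\lambda|,|\mu|)$, we obtain
\begin{equation}\label{eq:abs}
0\leq Q_A(B)\leq\langle b,g(L_{|a|},R_{|a|})b\rangle.
\end{equation}
The matrix $|a|$ is diagonal, with entries $|A^*|$ and $|A|$. Hence $g(L_{|a|},R_{|a|})$ preserves each matrix corner. Taking adjoints and using the symmetry of $g$, we see that the two corners of $b$ contribute equally. The last term in \eqref{eq:abs} is thus $q(q-1)\langle B,W_AB\rangle$, where
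\begin{equation*}
W_A=\int_0^1\bigl(tL_{|A^*|}+(1-t)R_{|A|}\bigr)^{q-2}\,dt.
\end{equation*}
Lemma~\ref{lem:mean} with $\ell=1$ bounds that term and proves \eqref{eq:domination}.

Replacing $B$ by $iB$ replaces $b$ by $i\varepsilon b$. The unitary $L_\varepsilon$ anticommutes with $L_a$ and commutes with $R_a$, so
\begin{equation*}
Q_A(iB)=\langle b,g(-L_a,R_a)b\rangle.
\end{equation*}
The function $g$ is the divided difference of $f'$. For $\lambda^2\neq\mu^2$ this gives
\begin{equation*}
g(\lambda,\mu)+g(-\lambda,\mu)
=2q\,\frac{|\lambda|^q-|\mu|^q}{\lambda^2-\mu^2}
=q^2\int_0^1\bigl(t\lambda^2+(1-t)\mu^2\bigr)^{\frac{q-2}2}\,dt.
\end{equation*}
The outer terms agree everywhere by continuity. Lemma~\ref{lem:mean} with $\ell=2$ now yields \eqref{eq:complex}.
\end{proof}

\section{Harmonic polynomials with operator coefficients}\label{sec:harmonic}

For a continuous function $G$ on $[0,1]$, define
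\begin{equation*}
\mathcal G[G]=2\int_0^1r^{1-N}\int_0^rs^{N-1}G(s)\,ds\,dr.
\end{equation*}
The functional $\mathcal G$ is positive, and
\begin{equation}\label{eq:green-power}
\mathcal G[s^{2k-2}]=\frac1{k(N+2k-2)},\qquad k\geq1.
\end{equation}

\begin{proposition}[Lowering the degree]\label{prop:descent}
Let $2\leq q<\infty$, let $F:\mathbb R^N\to\M$ be a harmonic polynomial, and fix unitary coordinates. Put
\begin{equation*}
G(s)=\sum_{j=1}^N\|(D_jF)(s\,\cdot)\|_{q,S}^2.
\end{equation*}
Then
\begin{equation}\label{eq:descent}
\|F\|_{q,S}^2\leq\|F(0)\|_q^2+c\,\mathcal G[G]
\end{equation}
with $c=q-1$. If $F$ is one-sided, one may take $c=q/2$. For $q=2$, equality holds.
\end{proposition}

\begin{proof}
Assume first that $q>2$. The values of $F$ lie in a finite-dimensional space, so $u(y)=\|F(y)\|_q^q$ is of class $C^2$. Since $F$ is harmonic, the chain rule gives
\begin{equation*}
\sum_l\partial_l^2u=\sum_lQ_F(\partial_lF)\geq0.
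\end{equation*}
By \eqref{eq:D} and the unitarity of $(v_{jl})$,
\begin{equation*}
\sum_l\langle\partial_lF,W_F\,\partial_lF\rangle=\sum_j\langle D_jF,W_F\,D_jF\rangle.
\end{equation*}
Using the two inequalities in \eqref{eq:domination}, one on each side of this identity, we get
\begin{equation}\label{eq:pointwise}
0\leq\sum_l\partial_l^2u\leq qc\,\|F\|_q^{q-2}\sum_j\|D_jF\|_q^2
\end{equation}
with $c=q-1$.

If $F$ is a polynomial in the $z_j$, its derivatives along the real and imaginary parts of $z_j$ are $\partial_{z_j}F$ and $i\partial_{z_j}F$. Then \eqref{eq:complex} bounds $\sum_l\partial_l^2u$ by $q^2\|F\|_q^{q-2}\sum_j\|\partial_{z_j}F\|_q^2$, which is \eqref{eq:pointwise} with $c=q/2$. Polynomials in the $\overline{z_j}$ are handled in the same way.

Let $M(r)=\int_Su(r\omega)\,d\omega$. Green's formula reads
\begin{equation}\label{eq:green}
r^{N-1}M'(r)=\int_0^rs^{N-1}\int_S\sum_l(\partial_l^2u)(s\omega)\,d\omega\,ds.
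\end{equation}
In particular, $M$ is nondecreasing. By \eqref{eq:pointwise} and H\"older's inequality, the inner integral in \eqref{eq:green} is at most
\begin{equation*}
qc\,M(s)^{1-\frac2q}G(s)\leq qc\,M(r)^{1-\frac2q}G(s).
\end{equation*}
Thus, for every $\delta>0$,
\begin{equation*}
\frac d{dr}\bigl(M(r)+\delta\bigr)^{\frac2q}\leq2c\,r^{1-N}\int_0^rs^{N-1}G(s)\,ds.
\end{equation*}
Integrating over $(0,1)$ and letting $\delta\to0$ proves \eqref{eq:descent}.

For $q=2$ we have $\sum_l\partial_l^2u=2\sum_j\|D_jF\|_2^2$. Integration of \eqref{eq:green} then gives equality in \eqref{eq:descent}.
\end{proof}

\begin{thm}[Operator-valued Beckner inequality]\label{thm:operator}
Let $2\leq q<\infty$, and let $F=\sum_\alpha F_\alpha w^\alpha$ be a harmonic polynomial on $\mathbb R^N$, written in unitary coordinates, with $F_\alpha\in L_q(\M)$. Then
\begin{equation}\label{eq:operator}
\|F\|_{q,S}^2\leq\sum_\alpha c^{|\alpha|}\frac{\alpha!}{\nu_{|\alpha|}}\|F_\alpha\|_q^2
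\end{equation}
with $c=q-1$. If $F$ is one-sided, one may take $c=q/2$. For $q=2$, equality holds.
\end{thm}

\begin{proof}
Expand $F$ in a basis of scalar harmonic polynomials, chosen to be monomials in the one-sided case. Approximating the coefficients in $L_q$, we may assume that they belong to $\M$.

We argue by induction on the degree, the case of constants being trivial. For $0\leq s\leq1$, the polynomial
\begin{equation*}
(D_jF)(s\,\cdot)=\sum_{\alpha:\ \alpha_j\geq1}\alpha_js^{|\alpha|-1}F_\alpha w^{\alpha-e_j}
\end{equation*}
is harmonic and has smaller degree. It is one-sided if $F$ is. Since
\begin{equation*}
\sum_{j:\ \alpha_j\geq1}\alpha_j^2\,(\alpha-e_j)!=|\alpha|\,\alpha!,
\end{equation*}
the induction hypothesis gives
\begin{equation*}
G(s)\leq\sum_{k\geq1}c^{k-1}s^{2k-2}\frac{k}{\nu_{k-1}}\sum_{|\alpha|=k}\alpha!\,\|F_\alpha\|_q^2.
\end{equation*}
Insert this into \eqref{eq:descent} and use \eqref{eq:green-power}. As $(N+2k-2)\nu_{k-1}=\nu_k$ and $F(0)=F_0$, the result is \eqref{eq:operator}. For $q=2$, every step is an equality.
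\end{proof}

For a multi-index $\alpha=(\alpha^1,\ldots,\alpha^m)$ on $\mathbb R^{N_1}\times\cdots\times\mathbb R^{N_m}$, let $\eta_\alpha$ be the product of the numbers $\alpha^i!/\nu_{|\alpha^i|}$, the $i$-th one being computed with $N=N_i$.

\begin{corollary}\label{cor:product}
Let $2\leq q<\infty$, and let $F=\sum_\alpha F_\alpha w^\alpha$ be separately harmonic, with $F_\alpha\in L_q(\M)$. Then
\begin{equation*}
\Bigl(\int_\Omega\|F(\omega)\|_q^q\,d\omega\Bigr)^{\frac2q}
\leq\sum_\alpha(q-1)^{|\alpha|}\eta_\alpha\|F_\alpha\|_q^2,
\end{equation*}
with equality for $q=2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:operator} in the first variable, with the coefficient algebra
\begin{equation*}
L_\infty(S^{N_2-1}\times\cdots\times S^{N_m-1})\,\overline\otimes\,\M.
\end{equation*}
Each coefficient is a separately harmonic polynomial in the remaining variables. Induction on $m$ finishes the proof.
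\end{proof}

\section{Optimal hypercontractivity}\label{sec:hyper}

We first prove the estimate from $L_2$ to $L_q$, in a form which is stable under tensor products.

\begin{proposition}\label{prop:two-q}
Let $2\leq q<\infty$. For every $x\in\mathcal P$,
\begin{equation}\label{eq:two-q}
\|x\|_q^2\leq\sum_{k\geq0}(q-1)^k\|x_k\|_2^2.
\end{equation}
If $\mathcal B$ is another tracial von Neumann algebra, $T:L_2(\mathcal B)\to L_q(\mathcal B)$ is a bounded linear map and $e^{-2t}\leq1/(q-1)$, then
\begin{equation}\label{eq:tensor}
\|P_t\otimes T\|_{2\to q}=\|T\|_{2\to q}.
\end{equation}
\end{proposition}

\begin{proof}
Write the extension of $x$ as in Lemma~\ref{lem:coefficients}. All $L_p$-norms of the coefficient $c_\alpha u_{\gamma_\alpha}$ equal $|c_\alpha|$. Corollary~\ref{cor:product}, used for $x$ with exponent $q$ and for $x_k$ with exponent $2$, gives
\begin{equation*}
\|x\|_q^2\leq\sum_\alpha(q-1)^{|\alpha|}\eta_\alpha|c_\alpha|^2,
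\qquad
\|x_k\|_2^2=\sum_{|\alpha|=k}\eta_\alpha|c_\alpha|^2.
\end{equation*}
This is \eqref{eq:two-q}.

An element $x$ of the algebraic tensor product $\mathcal P\otimes L_2(\mathcal B)$ has a separately harmonic extension with coefficients $u_{\gamma_\alpha}\otimes b_\alpha$, where $b_\alpha\in L_2(\mathcal B)$. The coefficients of $(P_t\otimes T)x$ are $e^{-t|\alpha|}u_{\gamma_\alpha}\otimes Tb_\alpha$. By the same corollary,
\begin{equation*}
\|(P_t\otimes T)x\|_q^2\leq\sum_\alpha\eta_\alpha\|Tb_\alpha\|_q^2
\leq\|T\|_{2\to q}^2\sum_\alpha\eta_\alpha\|b_\alpha\|_2^2=\|T\|_{2\to q}^2\|x\|_2^2.
\end{equation*}
The elements $\1\otimes b$ give the reverse inequality in \eqref{eq:tensor}.
\end{proof}

\begin{thm}[Optimal time for the Poisson semigroup]\label{thm:main}
Let $\Omega_\sigma$ be any of the deformations in Section~\ref{sec:prelim}. Then
\begin{equation}\label{eq:LSI}
\Ent(x)\leq2\|\Lambda^{\frac12}x\|_2^2,\qquad x\in\Dom(\Lambda^{\frac12}),
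\end{equation}
and the constant $2$ is optimal. For $1<p\leq q<\infty$ and $t\geq0$,
\begin{equation}\label{eq:hyper}
\|P_t\|_{L_p(\Omega_\sigma)\to L_q(\Omega_\sigma)}\leq1
\quad\Longleftrightarrow\quad e^{-2t}\leq\frac{p-1}{q-1}.
\end{equation}
\end{thm}

\begin{proof}
The two sides of \eqref{eq:two-q} agree at $q=2$. Comparing their right derivatives there, and using \eqref{eq:ent-derivative}, we obtain \eqref{eq:LSI} for $x\in\mathcal P$. For general $x$, apply this to the partial sums of $\sum_kx_k$ and use lower semicontinuity of the entropy. Proposition~\ref{prop:gross} with $\lambda=1$ now gives sufficiency in \eqref{eq:hyper}.

The space $H_1$ is self-adjoint and contains $u_{\gamma_\alpha}w^\alpha$ for $|\alpha|=1$. Hence it contains an element $h=h^*$ with $\|h\|_2=1$, and $\tau(h)=0$. As $\delta\to0$,
\begin{equation}\label{eq:expansion}
\|\1+\delta h\|_p^2=1+(p-1)\delta^2+O(\delta^3),\qquad
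\Ent(\1+\delta h)=2\delta^2+O(\delta^3).
\end{equation}
Since $P_t(\1+\delta h)=\1+e^{-t}\delta h$, contractivity forces $(q-1)e^{-2t}\leq p-1$. The second expansion shows that the constant in \eqref{eq:LSI} cannot be lowered.
\end{proof}

\begin{corollary}[Optimal time for the heat semigroup]\label{cor:heat}
Let $\Omega=S^n$ with $n\geq1$. For $x\in\Dom((-\Delta)^{\frac12})$ and $1<p<2$,
\begin{equation}\label{eq:heat-LSI}
\Ent(x)\leq\frac2n\|(-\Delta)^{\frac12}x\|_2^2,
\qquad
\|x\|_2^2-\|x\|_p^2\leq\frac{2-p}n\|(-\Delta)^{\frac12}x\|_2^2.
\end{equation}
Both constants are optimal. For $1<p\leq q<\infty$, the map $e^{t\Delta}$ is a contraction from $L_p(\Omega_\sigma)$ to $L_q(\Omega_\sigma)$ if and only if $e^{-2nt}\leq\frac{p-1}{q-1}$.
\end{corollary}

\begin{proof}
We have $nk\leq k(k+n-1)$, with equality for $k=1$. The first inequality therefore follows from \eqref{eq:LSI}. Proposition~\ref{prop:gross} with $\lambda=n$ then gives contractivity at the stated times. By \eqref{eq:hyper} with $q=2$,
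\begin{equation*}
\|x\|_2^2-\|x\|_p^2\leq\sum_k\bigl(1-(p-1)^k\bigr)\|x_k\|_2^2\leq(2-p)\sum_kk\|x_k\|_2^2,
\end{equation*}
which proves the second inequality. All optimality statements follow from \eqref{eq:expansion} and $-\Delta h=nh$.
\end{proof}

For holomorphic elements the constant improves, as it does in the commutative theory \cite{Janson,Weissler}.

\begin{corollary}
Let $2\leq q<\infty$, and let $x\in L_\infty(S^{2d-1}_\theta)$ be a polynomial in $Z_1,\ldots,Z_d$ not involving their adjoints. Then
\begin{equation*}
\|x\|_q^2\leq\sum_{k\geq0}\Bigl(\frac q2\Bigr)^k\|x_k\|_2^2,
\end{equation*}
and $q/2$ cannot be replaced by a smaller number.
\end{corollary}

\begin{proof}
The harmonic extension of $x$ is one-sided. Repeat the proof of \eqref{eq:two-q} with $c=q/2$ in Theorem~\ref{thm:operator}. For optimality, a scalar computation gives
\begin{equation*}
\|\1+\delta Z_1\|_q^2=1+\frac q2\delta^2\|Z_1\|_2^2+O(\delta^3).\qedhere
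\end{equation*}
\end{proof}

\section{Logarithmic weights on quantum tori}\label{sec:tori}

On the circle, the derivatives of a harmonic polynomial are one-sided. Moreover, the induction can be stopped after two steps and completed by the Hausdorff--Young inequality. This replaces the exponential weights in \eqref{eq:two-q} by much smaller ones.

Fix positive numbers $(\kappa_k)_{k\geq2}$ with $\sum_{k\geq2}\kappa_k^{-1}\leq1$. For $2\leq q<\infty$ and $k\in\mathbb Z$, put
\begin{equation*}
b_q(k)=
\begin{cases}
1,&k=0,\\
q-1,&|k|=1,\\
\frac{q(q-1)}2\,\kappa_{|k|}^{1-2/q},&|k|\geq2,
\end{cases}
\qquad
\psi(k)=
\begin{cases}
0,&k=0,\\
2,&|k|=1,\\
3+\log\kappa_{|k|},&|k|\geq2.
\end{cases}
\end{equation*}
Thus $b_2(k)=1$ and $\psi(k)=2\,\partial_qb_q(k)|_{q=2}$.

\begin{lem}\label{lem:circle}
Every trigonometric polynomial $F=\sum_kF_kz^k$ with coefficients in $\M$ satisfies
\begin{equation}\label{eq:circle}
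\|F\|_{q,S^1}^2\leq\sum_{k\in\mathbb Z}b_q(k)\|F_k\|_q^2.
\end{equation}
\end{lem}

\begin{proof}
Call a positive sequence $(h_j)_{j\geq0}$ \emph{admissible} if
\begin{equation*}
\Bigl\|\sum_{j\geq0}E_jz^j\Bigr\|_{q,S^1}^2\leq\sum_{j\geq0}h_j\|E_j\|_q^2
\end{equation*}
for all finitely supported sequences $(E_j)$ in $\M$. The same inequality then holds with $\overline z$ in place of $z$.

The map $(E_j)\mapsto\sum_jE_jz^j$ is contractive from $\ell_1(\M)$ to $L_\infty(S^1)\,\overline\otimes\,\M$, and isometric from $\ell_2(L_2(\M))$ to $L_2$. Complex interpolation \cite[Theorem~5.1.2]{BerghLofstrom}, followed by H\"older's inequality, gives
\begin{equation*}
\Bigl\|\sum_jE_jz^j\Bigr\|_{q,S^1}^2
\leq\Bigl(\sum_j\|E_j\|_q^{q'}\Bigr)^{\frac2{q'}}
\leq\sum_j\kappa_{j+2}^{1-2/q}\|E_j\|_q^2,
\qquad \frac1q+\frac1{q'}=1.
\end{equation*}
So the sequence $(\kappa_{j+2}^{1-2/q})_{j\geq0}$ is admissible.

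Extend $F$ to the plane as $\sum_{k\geq0}F_kz^k+\sum_{k<0}F_k\overline z^{\,|k|}$. If $(h_j)$ is admissible, then the function $G$ of Proposition~\ref{prop:descent} satisfies
\begin{equation*}
G(s)=2\|(\partial_zF)(s\,\cdot)\|_{q,S^1}^2+2\|(\partial_{\overline z}F)(s\,\cdot)\|_{q,S^1}^2
\leq\sum_{k\neq0}2k^2s^{2|k|-2}h_{|k|-1}\|F_k\|_q^2.
\end{equation*}
For $N=2$, formula \eqref{eq:green-power} reads $\mathcal G[s^{2|k|-2}]=1/(2k^2)$. Hence
\begin{equation}\label{eq:shift}
\|F\|_{q,S^1}^2\leq\|F_0\|_q^2+c\sum_{k\neq0}h_{|k|-1}\|F_k\|_q^2,
\end{equation}
with $c=q-1$ in general and $c=q/2$ for one-sided $F$. The one-sided case shows that
\begin{equation*}
h_0=1,\qquad h_j=\frac q2\,\kappa_{j+1}^{1-2/q}\quad(j\geq1)
\end{equation*}
is again admissible. With this sequence and $c=q-1$, inequality \eqref{eq:shift} is \eqref{eq:circle}.
\end{proof}

\begin{thm}[Dimension-free Sobolev inequalities]\label{thm:torus}
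For every $d$, every $\theta$ and every $x=\sum_n\widehat x(n)U^n\in L_2(\mathbb T^d_\theta)$,
\begin{align}
\|x\|_q^2&\leq\sum_{n\in\mathbb Z^d}b_q(n_1)\cdots b_q(n_d)\,|\widehat x(n)|^2,
\qquad 2\leq q<\infty,\label{eq:torus-q}\\
\Ent(x)&\leq\sum_{n\in\mathbb Z^d}\bigl(\psi(n_1)+\cdots+\psi(n_d)\bigr)|\widehat x(n)|^2.\label{eq:torus-ent}
\end{align}
\end{thm}

\begin{proof}
A Fourier polynomial $x$ has the same $L_q$-norm as the function $\sum_n\widehat x(n)z^nU^n$ on $(S^1)^d$. Apply Lemma~\ref{lem:circle} to the variables $z_1,\ldots,z_d$ in turn, as in Corollary~\ref{cor:product}. Since $\|U^n\|_q=1$, this gives \eqref{eq:torus-q}. Differentiation at $q=2$ gives \eqref{eq:torus-ent}. Both inequalities extend to all $x$ by truncating the Fourier series, because their left-hand sides are lower semicontinuous on $L_2$.
\end{proof}

The choice $\kappa_k=k(k-1)$ yields \eqref{eq:intro-torus}. In that case $\psi(k)<2k$ for $k\geq2$, since $\log k<k-1$ and $\log(k-1)\leq k-2$.

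\begin{remark}\label{rem:weights}
The values $\psi(0)=0$ and $\psi(\pm1)=2$ cannot be lowered, by \eqref{eq:expansion}. Taking $\kappa_k$ to be a suitable multiple of $k\log^2k$ gives $\psi(k)=(1+o(1))\log k$, and this leading term is optimal among weights which are nondecreasing in $|k|$. To see this, let $x=g(U_1)$ with $g(z)=k^{-1/2}\sum_{j=0}^{k-1}z^j$. Then $\|g\|_2=1$ and $\int|g|^{3/2}\leq Ck^{-1/4}$. Jensen's inequality gives
\begin{equation*}
\Ent(x)\geq-4\log\int_{S^1}|g|^{3/2}\geq\log k-4\log C.
\end{equation*}
For $\theta=0$, Beckner's conformally invariant inequality \cite{Beckner} and tensorization give \eqref{eq:torus-ent} with the weight $2\sum_{j=1}^{|k|}(2j-1)^{-1}$. We do not know whether this exact weight is valid for all $\theta$.
\end{remark}

\appendix
\section{From logarithmic Sobolev inequalities to hypercontractivity}\label{app:gross}

The following argument is due to Gross \cite{Gross,GrossClifford}. For its noncommutative form, see \cite{OZ} and \cite[Section~3]{RicardXu}.

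\begin{proposition}\label{prop:gross}
Let $T_t=e^{-tA}$ be the Poisson or the heat semigroup on $\Omega_\sigma$, and let $\lambda>0$. Suppose that
\begin{equation*}
\Ent(x)\leq\frac2\lambda\|A^{\frac12}x\|_2^2,\qquad x\in\Dom(A^{\frac12}).
\end{equation*}
Then $\|T_t\|_{p\to q}\leq1$ whenever $1<p\leq q<\infty$ and $e^{-2\lambda t}\leq\frac{p-1}{q-1}$.
\end{proposition}

\begin{proof}
Since $T_t$ is completely positive,
\begin{equation*}
\|T_tx\|_q\leq\|T_t(|x|)\|_q^{\frac12}\|T_t(|x^*|)\|_q^{\frac12};
\end{equation*}
see \cite[Remark~9]{RicardXu}. So it is enough to consider positive $x$. The elements $a^*a+\delta\1$, with $a\in\mathcal P$ and $\delta>0$, are dense in the positive cone of $L_p$. We may therefore assume that $x\in\mathcal P$ and $x\geq\delta\1$.

Put $y=T_tx$ and $r=1+(p-1)e^{2\lambda t}$. Then $y\geq\delta\1$, and $y$ depends smoothly on $t$ within a finite-dimensional subspace of $\mathcal P$. Differentiation gives
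\begin{equation}\label{eq:gross}
\tau(y^r)\,\frac d{dt}\log\|y\|_r=\frac{2\lambda(r-1)}{r^2}\Ent(y^{\frac r2})-\tau(y^{r-1}Ay).
\end{equation}

For $s>0$, the bilinear form $(f,g)\mapsto\tau\bigl(f(y)T_s(g(y))\bigr)$ is symmetric, and it is nonnegative on pairs of nonnegative continuous functions. It is therefore given by a symmetric probability measure $\mu_s$ on the square of the spectrum of $y$. Since $T_s$ is unital and preserves the trace,
\begin{equation*}
\tau\bigl(f(y)(\mathrm{id}-T_s)(g(y))\bigr)=\frac12\iint\bigl(f(a)-f(b)\bigr)\bigl(g(a)-g(b)\bigr)\,d\mu_s(a,b).
\end{equation*}
For $a,b>0$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\frac{4(r-1)}{r^2}\bigl(a^{\frac r2}-b^{\frac r2}\bigr)^2\leq(a^{r-1}-b^{r-1})(a-b).
\end{equation*}
Integrate this against $\mu_s$, divide by $2s$ and let $s\to0$. By the spectral theorem, $y^{r/2}\in\Dom(A^{1/2})$ and
\begin{equation*}
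\frac{4(r-1)}{r^2}\|A^{\frac12}y^{\frac r2}\|_2^2\leq\tau(y^{r-1}Ay).
\end{equation*}
The hypothesis now shows that the right-hand side of \eqref{eq:gross} is nonpositive. Hence $\|T_tx\|_r\leq\|x\|_p$. As $q\leq r$ and $\tau$ is a state, the assertion follows.
\end{proof}

\end{document}
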